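\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Mon}{\mathrm{M}}
\newcommand{\Grp}{\mathrm{G}}
\newcommand{\id}{\mathrm{id}}

\title{Associativity and Commutativity of\\ Localizable Multiplications by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $\mu$ be a biadditive operation on a commutative monoid $\Mon$. A theorem of Sch\"otz says that if $\Mon$ is
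  weakly $\mu$-localizable, then $\mu$ is commutative and associative up to infinitesimals. The original proof
  constructs and analyses extremal positive functionals. We give a short, self-contained proof of the full theorem
  that uses no functionals and no real numbers. Its core is one induction on inequalities with integer
  coefficients, carried out in the Grothendieck group of $\Mon$. The argument also gives an explicit bound for
  the integer multiples of a commutator.
\end{abstract}

{\small\noindent
\textbf{2020 Mathematics Subject Classification:} 06F25, 06F20\\
\textbf{Keywords:} partially ordered ring, localizability, positive operator, associativity, commutativity}

\section{Introduction}

Take an additive subgroup of $\RR$ with any biadditive multiplication for which products of non-negative elements
are non-negative. Given elements $a \ge 0$ and $u>0$ and a natural number $n$, divide with remainder: $na = ku + r$
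with $k \in \ZZ$ and $0 \le r < u$. Then $n(ua-au) = ur - ru$ lies between $-uu$ and $uu$. These bounds do not
depend on $n$, so $ua = au$. The order alone has forced the multiplication to be commutative.

The same happens for many partial orders. For archimedean ordered real algebras whose identity is an order-unit,
commutativity is due to Vernikoff, Krein, and Tovbin \cite{VKT} and associativity to Kadison \cite[Sec.~3]{Kadison}.
Birkhoff and Pierce \cite{BP} obtained both laws for archimedean $f$-algebras by reduction to the totally ordered
case. Zaanen \cite{Zaanen} gave another proof of their commutativity, based on the fact that two orthomorphisms of
an archimedean vector lattice that agree on a set also agree on the band it generates; see
\cite[Sec.~1.1]{MT} for an account. Sch\"otz \cite[Thm.~12]{Schoetz} found a common generalization of the
order-unit and the lattice results, which is Theorem~\ref{theorem:main} below. His proof, the only one in this
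generality that we know of, combines an extension theorem for positive functionals \cite[Prop.~4.2]{Goodearl}, a
multiplicativity argument for extremal functionals on finitely generated subgroups, and a positivity criterion of
Krein--Milman type \cite[Thm.~6.3]{Goodearl}.

The proof given here needs none of these three ingredients. They are replaced by
Proposition~\ref{proposition:key}: if two suitably dominated positive operators agree up to infinitesimals at an
element $u$, then they do so at every element between $0$ and $u$. Deducing commutativity from a statement of this
kind is Zaanen's strategy, and the passage from a monoid to an ordered group is adapted from \cite{Schoetz}. Our
contribution is the proposition and its inductive proof, which serves as a substitute for division with remainder
when there is neither a total order nor a lattice structure.

Section~\ref{sec:prelim} contains the definitions, their translation to the Grothendieck group, and the statement
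of the theorem. Section~\ref{sec:proof} contains the proof. Some consequences are recorded in
Section~\ref{sec:applications}.

\section{Preliminaries and Notation} \label{sec:prelim}

Put $\NN \coloneqq \{1,2,\dots\}$ and $\NN_0 \coloneqq \NN \cup \{0\}$. Throughout, $(\Mon,+,0)$ is a commutative
monoid and $\mu \colon \Mon\times\Mon \to \Mon$ is \emph{biadditive}, i.e.\ it preserves sums of two elements in
each argument. Following \cite{Schoetz}, for $a,b\in\Mon$ we write
\begin{itemize}
  \item $a \lesssim b$ if $ka+c+t = kb+t$ for some $k\in\NN$ and $c,t\in\Mon$;
  \item $a \approx b$ if some $d\in\Mon$ satisfies $\ell a \lesssim \ell b + d$ and $\ell b \lesssim \ell a + d$
    for every $\ell\in\NN$.
\end{itemize}

\begin{definition}[{\cite[Def.~7]{Schoetz}}]
  An element $s\in\Mon$ is \emph{$\mu$-localizable} if, for all $a,b\in\Mon$, each of the two relations
  \[
    \mu(s,a)+a \lesssim \mu(s,b)+b, \qquad\qquad \mu(a,s)+a \lesssim \mu(b,s)+b
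  \]
  implies $a\lesssim b$. The monoid $\Mon$ is \emph{weakly $\mu$-localizable} if each $a\in\Mon$ satisfies
  $a \lesssim s$ for some $\mu$-localizable $s$.
\end{definition}

In order to subtract, we pass to the Grothendieck group $\Grp$ of $\Mon$, with its canonical additive map
$\iota\colon\Mon\to\Grp$. Recall that every element of $\Grp$ has the form $\iota(b)-\iota(a)$, that
$\iota(a)=\iota(b)$ means $a+t=b+t$ for some $t\in\Mon$, and that every additive map from $\Mon$ to an abelian
group factors through $\iota$ by a unique group homomorphism. The last property turns
$b \mapsto \iota(\mu(a,b))$ into an endomorphism of $\Grp$ that depends additively on $a\in\Mon$. Applying it
again, to this map $\Mon \to \operatorname{End}(\Grp)$, gives a biadditive product $(x,y)\mapsto xy$ on $\Grp$ with
\[
  \iota(a)\,\iota(b) = \iota\bigl(\mu(a,b)\bigr) \qquad\text{for all $a,b\in\Mon$.}
\]
We write $L_z x \coloneqq zx$ and $R_z x \coloneqq xz$ for $x,z\in\Grp$.

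Let $\Grp^+$ be the set of all $x\in\Grp$ such that $kx\in\iota(\Mon)$ for some $k\in\NN$. It contains
$\iota(\Mon)$, and it is closed under sums and products: if $kx$ and $\ell y$ lie in $\iota(\Mon)$, then so do
$k\ell(x+y)$ and $k\ell(xy)$. Write $x\le y$ if $y-x\in\Grp^+$. This relation is reflexive, transitive, and
translation-invariant; antisymmetry will not be needed. It is also \emph{unperforated}: $kx\ge0$ with $k\in\NN$
implies $x \ge 0$. The equation $k(\iota(b)-\iota(a)) = \iota(c)$ says that $ka+c+t=kb+t$ for some $t \in \Mon$, so
\begin{equation} \label{eq:order}
  a\lesssim b \quad\Longleftrightarrow\quad \iota(a)\le\iota(b) \qquad\text{for all $a,b\in\Mon$.}
\end{equation}

For $x,y\in\Grp$ write $x\sim y$ if there is $d\in\Grp$ such that $k(x-y)\le d$ for all $k\in\ZZ$. The elements
$z \sim 0$, the \emph{infinitesimals}, form a subgroup of $\Grp$ that is stable under multiplication by elements of
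$\Grp^+$. So $\sim$ is an equivalence relation that is compatible with sums, differences, and multiplication by
elements of $\Grp^+$. Any bound $d = \iota(d')-\iota(d'')$ can be enlarged to $\iota(d')$, so \eqref{eq:order} gives
\begin{equation} \label{eq:equiv}
  \iota(a)\sim\iota(b) \quad\Longrightarrow\quad a\approx b \qquad\text{for all $a,b\in\Mon$.}
\end{equation}

The result to be proved is the following.

\begin{theorem}[{Sch\"otz \cite[Thm.~12]{Schoetz}}] \label{theorem:main}
  Suppose that $\mu$ is a biadditive operation on a commutative monoid $\Mon$ and that $\Mon$ is weakly
  $\mu$-localizable. Then all $a,b,c\in\Mon$ satisfy
  \[
    \mu(a,b)\approx\mu(b,a) \qquad\text{and}\qquad \mu\bigl(\mu(a,b),c\bigr)\approx\mu\bigl(a,\mu(b,c)\bigr).
  \]
\end{theorem}

\section{Proof of the main theorem} \label{sec:proof}

By an \emph{operator} we mean an additive map $\Grp\to\Grp$. An operator $P$ is \emph{positive} if $x\ge0$ implies
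$Px\ge0$; such an operator preserves inequalities. An operator $T$ \emph{reflects positivity} if $Tx\ge0$ implies
$x\ge0$. We call $P$ \emph{dominated} if $P$ is positive and there is an operator $T$ that reflects positivity and
satisfies $x+Px\le Tx$ for all $x\in\Grp^+$. Such a $T$ is itself positive.

\begin{lemma} \label{lemma:dominated}
  If $P$ and $Q$ are dominated operators, then so are $P+Q$ and the composition $PQ$. If $\Mon$ is weakly
  $\mu$-localizable, then $L_z$ and $R_z$ are dominated for every $z\in\Grp^+$.
\end{lemma}
\begin{proof}
  Let $T_1$ and $T_2$ be as in the definition for $P$ and $Q$, respectively. Then $T_1T_2$ reflects positivity, and
  \[
    T_1T_2x \;\ge\; T_1(x+Qx) \;\ge\; x+Qx+Px+PQx \qquad\text{for all $x\in\Grp^+$.}
  \]
  This proves the first claim. For the second, write $z = \iota(c)-\iota(c')$ and choose a $\mu$-localizable $s$
  with $c\lesssim s$. Then $z\le\iota(s)$, so $T \coloneqq \id+L_{\iota(s)}$ satisfies $x+L_zx\le Tx$ for all
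  $x\in\Grp^+$. If $T(\iota(b)-\iota(a))\ge0$, then $\mu(s,a)+a\lesssim\mu(s,b)+b$ by \eqref{eq:order}, hence
  $a\lesssim b$ and $\iota(b)-\iota(a)\ge0$. So $T$ reflects positivity. For $R_z$ use $\id+R_{\iota(s)}$ in the
  same way.
\end{proof}

\begin{proposition} \label{proposition:key}
  Let $P$ and $Q$ be dominated operators and let $a,u\in\Grp$ with $0\le a\le u$. If $Pu\sim Qu$, then $Pa\sim Qa$.
\end{proposition}
\begin{proof}
  By Lemma~\ref{lemma:dominated} there is an operator $T$ that reflects positivity and satisfies
  \begin{equation} \label{eq:T}
    x+Px+Qx\le Tx \qquad\text{for all $x\in\Grp^+$.}
  \end{equation}
  Put $D\coloneqq P-Q$ and choose $d \in \Grp$ with $kDu\le d$ for all $k\in\ZZ$; in particular $d\ge0$. The element
  $v\coloneqq u+d+Pu+Qu$ satisfies
  \begin{equation} \label{eq:v}
    0\le a\le v\le Tv, \qquad Da\le v, \qquad 2kDu+Pu+Qu\le v \quad\text{for all $k\in\ZZ$,}
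  \end{equation}
  where the middle inequality follows from $Da \le Pa \le Pu$. We will show that
  \begin{equation} \label{eq:goal}
    nDa\le v+Tv \qquad\text{for all $n\in\ZZ$,}
  \end{equation}
  which gives $Pa \sim Qa$. The case $n=0$ is clear. Exchanging $P$ and $Q$ changes the sign of $D$ and allows the
  same $T$, $d$, and $v$, so it is enough to treat a fixed $n\in\NN$.

  Set $y\coloneqq nDa-Tv$. We know $y\le nv$ from \eqref{eq:v}, and we have to prove $y\le v$. We claim that
  \begin{equation} \label{eq:claim}
    h_{m,k} \coloneqq 3n^3v+n\bigl(k^2u-2nka\bigr)-my \;\ge\; 0 \qquad\text{for all $m\in\NN_0$ and $k\in\ZZ$.}
  \end{equation}
  For $m=3n^3$ and $k=0$ this reads $3n^3(v-y)\ge0$, and then $y\le v$ because the order is unperforated. It
  remains to prove \eqref{eq:claim}, which we do by induction on $m$, for all $k$ at once.

  If $m\le2n$, then $my\le mnv\le 2n^3v$, and since $a \le u$ and $a \le v$,
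  \[
    h_{m,k} \;\ge\; n\bigl(k^2u-2nka+n^2v\bigr) \;\ge\; n(k-n)^2a \;\ge\; 0 .
  \]
  Now let $m\ge2n$ and assume the claim for $0,\dots,m$. Fix $k\in\ZZ$ and write $h\coloneqq h_{m,k} \ge 0$. The
  three inequalities $h_{m-2n,k}\ge0$, $h_{m,k+1}\ge0$, and $h_{m,k-1}\ge0$ say, in this order, that
  \[
    h\ge-2ny, \qquad h\ge n\bigl(2na-(2k+1)u\bigr), \qquad h\ge n\bigl((2k-1)u-2na\bigr).
  \]
  Apply $P$ to the second and $Q$ to the third, and add both results to the first. Together with \eqref{eq:T}, the
  definition of $y$, and \eqref{eq:v}, this yields
  \begin{align*}
    Th \;\ge\; h+Ph+Qh &\;\ge\; n\bigl(-2y+2nDa-(2kDu+Pu+Qu)\bigr) \\
       &\;\ge\; n\,(2Tv-v) \;\ge\; T(nv).
  \end{align*}
  As $T$ reflects positivity, $h\ge nv\ge y$. Therefore $h_{m+1,k}=h-y\ge0$.
\end{proof}

\begin{remark}
  Up to the factor $n$, the differences $h_{m,k}-h_{m,k+1}$ are the candidate remainders $2na-(2k+1)u$. In the
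  example from the introduction one picks the $k$ at which the remainder changes sign. A partial order need not
  offer such a $k$, and so the induction carries all $k$ along.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
  By \eqref{eq:equiv} it suffices to show $ab\sim ba$ and $(ab)c\sim a(bc)$ for all $a,b,c\in\Grp^+$. All operators
  used below are dominated by Lemma~\ref{lemma:dominated}.

  \emph{Commutativity.} Let $u\coloneqq a+b$. Since $L_uu=R_uu$, Proposition~\ref{proposition:key} gives
  $ua\sim au$. Subtracting $aa$ leaves $ba\sim ab$.

  \emph{Associativity.} Using commutativity twice, we have
  \begin{equation} \label{eq:flexible}
    (xb)x\sim x(xb)\sim x(bx) \qquad\text{for all $x\in\Grp^+$.}
  \end{equation}
  Now let $u\coloneqq a+c$, $P\coloneqq R_uR_b$, and $Q\coloneqq R_{bu}$, so that $Px=(xb)u$ and $Qx=x(bu)$. The case
  $x=u$ of \eqref{eq:flexible} says $Pu\sim Qu$, so Proposition~\ref{proposition:key} gives $(ab)u\sim a(bu)$.
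  Subtracting $(ab)a \sim a(ba)$, which is the case $x=a$ of \eqref{eq:flexible}, leaves $(ab)c\sim a(bc)$.
\end{proof}

\section{Applications} \label{sec:applications}

When $\approx$ is equality on $\Mon$, Theorem~\ref{theorem:main} says that $\mu$ is commutative and associative in
the usual sense. In \cite[Sec.~4]{Schoetz} this case is applied to rings with an order-unit, to $f$-rings, and to
formally real division rings. Functionals enter those applications only through the main theorem, so they can now
be dispensed with there as well.

The proof also makes the bound for commutators explicit, in the spirit of the inequality $n|ab-ba|\le a^2+b^2$ for
$f$-algebras (see \cite{BP} and \cite[Sec.~1.1]{MT}).

\begin{corollary}
  Let $a,b\in\Grp^+$ and $u \coloneqq a+b$, and suppose that $u\le s$, where $s \in \Grp$ is the image of a
  $\mu$-localizable element of $\Mon$. With $v\coloneqq u+2uu$ we have
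  \[
    n(ab-ba)\le 2v+sv+vs+s(vs) \qquad\text{for all $n\in\ZZ$.}
  \]
\end{corollary}
\begin{proof}
  For $P=L_u$ and $Q=R_u$, the proof of Lemma~\ref{lemma:dominated} shows that $T=(\id+L_s)(\id+R_s)$ reflects
  positivity and satisfies \eqref{eq:T}. Here $Du=0$ and $Da=ba-ab$, so the claim is \eqref{eq:goal} with $d=0$.
\end{proof}

\end{document}
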